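# A short proof of completeness of Wronskian Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernyak, Leurent and Volin proved that the Bethe algebra of a rational $\mathfrak{gl}_{m|n}$ spin chain in the defining representation is isomorphic to the algebra defined by the Wronskian Bethe equations, and that the number of solutions equals the number of states. We give a short proof, for both twisted and twist-less chains. It uses only one feature of the equations: a chain of length $L$ has $L$ unknowns. The Auslander–Buchsbaum formula then replaces the analysis of properness, the character computations and the representation theory of the Yangian. The hypothesis on the inhomogeneities is also weakened. In particular, it is enough that they be pairwise distinct.

## Notations

| Symbol | Meaning |
|---|---|
| $\theta_\ell$, $\chi_\ell$ | inhomogeneities and their elementary symmetric polynomials, $\ell=1,\dots,L$ |
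| $\bar\theta$, $\bar\chi$ | numerical values, with $\bar\chi=\chi(\bar\theta)$ |
| $Q_\theta(u)$ | $\prod_\ell(u-\theta_\ell)$ |
| $G$; $x_a,y_i$ | twist; its bosonic and fermionic eigenvalues |
| $U$, $d$ | sector of the Hilbert space and its dimension |
| $\mathcal B$, $\mathcal W$ | Bethe algebra of $U$, Wronskian algebra |
| $f^{[k]}$, $f^\pm$, $W(f,g)$ | $f(u+k/2)$, $f^{[\pm1]}$, $f^+g^--f^-g^+$ |
| $\propto$ | equal up to a non-zero constant |

## 1 Introduction

Since the work of Bethe [1], spectra of integrable spin chains have been described by algebraic equations. Such a description should be *faithful*, so that every solution belongs to a state, and *complete*, so that the solutions account for all states. The nested Bethe equations have singular solutions that obscure both questions. Their Wronskian form does not have this defect.

Mukhin, Tarasov and Varchenko settled both questions for $\mathfrak{gl}_2$ [2] and then for $\mathfrak{gl}_m$ [3]. Lu and Mukhin treated $\mathfrak{gl}_{1|1}$ [4]. In the Gaudin limit, Karp and Purbhoo found another proof based on Plücker relations [5]. The theorem for $\mathfrak{gl}_{m|n}$ is due to Chernyak, Leurent and Volin [6], and theirs is the only proof we know in this generality.

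The proof in [6] starts from the Baxter Q-operators. It shows that the Wronski map is proper, deduces that the Wronskian algebra is free from a flatness theorem and the Quillen–Suslin theorem, and counts solutions with a Hilbert series. Following [3], it then constructs a symmetrised Yangian module and computes its characters. Finally, it identifies this module with the spin chain through a cyclicity theorem for the super Yangian.

We start from the same Q-operators and need none of these steps. Near a given $\bar\theta$, one can choose a basis in which the commuting charges depend only on the $L$ parameters $\chi_\ell$. The space of states then becomes a module of depth $L$ over a power series ring in the $L$ unknowns. Such a module is free. Its rank is one because the spectrum is simple for generic $\theta$. This gives the isomorphism and the count of solutions together.

Several ingredients are borrowed. Diamond used the Auslander–Buchsbaum formula to prove multiplicity one for Hecke algebras [7], and Etingof and Ginzburg used the same principle on Calogero–Moser spaces [8]. The comparison of unknowns with parameters in Section 3 is an algebraic version of an argument in [6]. The R-matrix action in Section 4.2 is a local variant of the symmetric group action in [3, 6]. The Jucys–Murphy limit in Section 4.1 appears in [9].

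Section 2 fixes the definitions and states the theorem. Sections 3 and 4 prove it, and Section 5 discusses its scope. Appendix A derives the required property of the Q-operators from the master identity of Kazakov, Leurent and Tsuboi [10]. It replaces the background material that [6] mostly quotes, so no result of [6] is used.

## 2 Definitions and basic properties

### 2.1 Spin chain and Bethe algebra

We rescale $u$ and $\theta$ so that the shift parameter is $\hbar=1$. The symmetric group $S_L$ acts on $V=(\mathbb C^{m|n})^{\otimes L}$ by graded permutations, with transpositions $P_{k\ell}$. There are two cases.

* **Twisted case.** $G=\operatorname{diag}(x_1,\dots,x_m,y_1,\dots,y_n)$ has distinct non-zero eigenvalues. The sector $U$ is the subspace of weight $[\lambda_1,\dots,\lambda_m|\nu_1,\dots,\nu_n]$.
* **Twist-less case.** $G=1$, and $U\neq0$ is the space of highest-weight vectors of the irreducible representation with Young diagram $\Lambda$. By Schur–Weyl duality [11], $U$ is the irreducible $S_L$-module labelled by $\Lambda$.

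For a covariant representation $\pi_\mu$, put $P_{\mu\ell}=\sum_{\alpha,\beta}(-1)^{\bar\beta}\pi_\mu(e_{\alpha\beta})\otimes e^{(\ell)}_{\beta\alpha}$. The transfer matrices are

$$T_\mu(u)=\operatorname{str}_\mu\big[(u-\theta_L+P_{\mu L})\cdots(u-\theta_1+P_{\mu1})\,\pi_\mu(G)\big],\qquad T_\emptyset=Q_\theta .$$

They commute and preserve $U$. Their coefficients generate, over $\mathbb C$, the *Bethe algebra* $\mathcal B\subset\operatorname{End}(U)[\theta]$. Substituting $\theta=\bar\theta$ gives $\mathcal B(\bar\theta)\subset\operatorname{End}(U)$.

Let $s_\ell$ exchange $\theta_\ell$ and $\theta_{\ell+1}$. By the Yang–Baxter equation, every $b\in\mathcal B$ satisfies

$$r_\ell(\theta)\,b(\theta)=b(s_\ell\theta)\,r_\ell(\theta),\qquad r_\ell(\theta)=1+(\theta_\ell-\theta_{\ell+1})P_{\ell,\ell+1}.\tag{2.1}$$

The matrix $r_\ell$ is invertible when $\theta_\ell-\theta_{\ell+1}\ne\pm1$.

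### 2.2 Wronskian Bethe equations

The equations involve functions $Q_a$, $Q_{\hat\imath}$ and $Q_{a|i}$, where $1\le a\le m'$ and $1\le i\le n'$. They are related by

$$Q_{a|i}^+-Q_{a|i}^-=Q_aQ_{\hat\imath}.\tag{2.2}$$

*Twisted case.* Here $(m',n')=(m,n)$. The functions $x_a^{-u}Q_a$ and $y_i^{u}Q_{\hat\imath}$ are monic polynomials of degrees $\lambda_a$ and $\nu_i$, and their coefficients are the unknowns. The function $Q_{a|i}$ is the unique solution of (2.2) of the form $(x_a/y_i)^u$ times a polynomial.

*Twist-less case.* Here $(m',n')$ is any point on the boundary of $\Lambda$, meaning $\Lambda_{m'}\ge n'\ge\Lambda_{m'+1}$ with $\Lambda_0=\infty$. The functions $Q_a$ and $Q_{\hat\imath}$ are monic polynomials with

$$\deg Q_a=\Lambda_a-a+m'-n',\qquad \deg Q_{\hat\imath}=\Lambda'_i-i+n'-m'.\tag{2.3}$$

They are in echelon form: $Q_a$ has no term of degree $\deg Q_b$ for $b>a$, and likewise for $Q_{\hat\imath}$. The unknowns are their remaining coefficients and the constant terms of the polynomials $Q_{a|i}$. They number $\sum_a(\Lambda_a-n')+\sum_i(\Lambda_i'-m')+m'n'=L$.

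In both cases there are exactly $L$ unknowns $c=(c_1,\dots,c_L)$. For index sets $A,I$ with $k=|A|-|I|\ge0$, define

$$\Delta_{A|I}=\det\Big(\,(Q_{a|i}^{[k]})_{i\in I},\ Q_a^{[k-1]},\ Q_a^{[k-3]},\dots,Q_a^{[1-k]}\Big)_{a\in A}.\tag{2.4}$$

For $|A|<|I|$, exchange the roles of the two kinds of indices. For the full index sets, this determinant has the form

$$\Delta\ \propto\ (\operatorname{Ber}G)^u\Big(u^L+\sum_{\ell}(-1)^\ell\,\mathrm{SW}_\ell(c)\,u^{L-\ell}\Big),\tag{2.5}$$

where the $\mathrm{SW}_\ell$ are polynomials (see Appendix A.3). The *Wronskian Bethe equations* are $\mathrm{SW}_\ell(c)=\chi_\ell$. The *Wronskian algebra* is $\mathcal W=\mathbb C[c]$, on which $\chi_\ell$ acts as $\mathrm{SW}_\ell$. Its specialisation is

$$\mathcal W(\bar\chi)=\mathbb C[c]/\langle \mathrm{SW}_\ell-\bar\chi_\ell\rangle .$$

The dimension of $\mathcal W(\bar\chi)$ is the number of solutions counted with multiplicity.

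**Proposition 2.1** (Q-operators). *The algebra $\mathcal B$ is generated by elements $\hat c_1,\dots,\hat c_L$ that satisfy $\mathrm{SW}_\ell(\hat c)=\chi_\ell(\theta)\cdot1$.*

The $\hat c_\ell$ are coefficients of the Baxter Q-operators, and the proposition is proved in Appendix A. It defines a surjection

$$\varphi:\mathcal W\to\mathcal B,\qquad f\mapsto\hat f=f(\hat c).$$

Sections 3 and 4 apply to any $\hat c_\ell$ as in the proposition, so it does not matter how they are constructed.

### 2.3 The theorem

Call $\bar\theta$ *admissible* if there are no $i<j<k$ with $\bar\theta_i=\bar\theta_k=\bar\theta_j\pm1$.

**Theorem 2.2.** *In both the twisted and the twist-less case the following hold.*

1. *The map $\varphi:\mathcal W\to\mathcal B$ is an isomorphism of $\mathbb C[\chi]$-algebras.*
2. *For every $\bar\theta$, the solutions of the Wronskian Bethe equations are exactly the joint eigenvalues of $\hat c(\bar\theta)$.*
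3. *For every $\bar\chi$, $\dim\mathcal W(\bar\chi)=\dim U$.*
4. *For admissible $\bar\theta$, the map $\varphi$ induces an isomorphism $\mathcal W(\bar\chi)\simeq\mathcal B(\bar\theta)$, and $U$ is the regular representation of this algebra. Moreover, $\mathcal B(\bar\theta)$ is maximal commutative in $\operatorname{End}(U)$, and its joint eigenspaces are one-dimensional.*

In [6], part 4 is proved under the condition $\bar\theta_\ell+1\ne\bar\theta_{\ell'}$ for $\ell<\ell'$. That condition implies admissibility, since a forbidden triple violates it at $(i,j)$ or at $(j,k)$. Thus Theorem 2.2 contains Theorems 3.4, 4.2, 4.3 and 4.6 and Corollaries 4.7–4.9 of [6].

## 3 Faithfulness

**Proof of part 1.** Suppose that $f\neq0$ and $\hat f=0$. The $L+1$ polynomials $f,\mathrm{SW}_1,\dots,\mathrm{SW}_L$ in $L$ variables are algebraically dependent. Hence $\sum_k a_k(\mathrm{SW})f^k=0$ for some $a_k\in\mathbb C[\chi]$, not all zero. After cancelling a power of $f$, we may assume $a_0\ne0$. Applying $\varphi$ gives $a_0(\chi(\theta))=0$, which contradicts the algebraic independence of the $\chi_\ell$. ∎

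**Proof of part 2.** Every joint eigenvalue is a solution by Proposition 2.1.

For the converse, take $f\in\mathcal W$. By (2.1), $\det(\zeta-\hat f(\theta))$ is symmetric in $\theta$, so we may write it as $\Pi_f(\zeta;\chi)$. The Cayley–Hamilton theorem and part 1 give

$$\Pi_f(f;\mathrm{SW})=0\quad\text{in }\mathbb C[c].\tag{3.1}$$

Evaluating at a solution $\bar c$ shows that $f(\bar c)$ is an eigenvalue of $\hat f(\bar\theta)$.

If $\bar c$ were not a joint eigenvalue, we could choose $f$ that equals $1$ at $\bar c$ and vanishes at all joint eigenvalues. Then $\hat f(\bar\theta)$ would be nilpotent and have the eigenvalue $1$, which is impossible. ∎

In particular, the equations have finitely many solutions for every $\bar\chi$.

## 4 Completeness

### 4.1 Generic spectrum

**Lemma 4.1.** *For some $f\in\mathcal W$, the characteristic polynomial of $\hat f(\theta)$ has non-zero discriminant.*

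*Proof.* Put $R_{\ell k}=1+P_{\ell k}/(\theta_\ell-\theta_k)$, and let $G_\ell$ be $G$ acting at site $\ell$. Since $\operatorname{str}_0P_{0\ell}=1$, the fundamental transfer matrix gives

$$H_\ell:=\frac{T_{(1)}(\theta_\ell)}{\prod_{k\ne\ell}(\theta_\ell-\theta_k)}=R_{\ell,\ell-1}\cdots R_{\ell1}\,G_\ell\,R_{\ell L}\cdots R_{\ell,\ell+1}.$$

Take $\theta_k=\rho^k$ and let $\rho\to\infty$.

In the twisted case $H_\ell\to G_\ell$, and these limits separate the standard basis vectors. In the twist-less case $\rho^\ell(H_\ell-1)\to\sum_{k<\ell}P_{k\ell}$. These are the Jucys–Murphy elements, which have simple joint spectrum on every irreducible $S_L$-module [12].

In both cases some linear combination of the limits has $d$ distinct eigenvalues on $U$. The same holds for large finite $\rho$. At that numerical point the combination lies in the Bethe algebra, so it is the value of some $\hat f$. ∎

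### 4.2 A symmetric basis

Put $S=\mathbb C[[\theta-\bar\theta]]$ and $R=\mathbb C[[t_1,\dots,t_L]]$, where $t_\ell=\chi_\ell-\bar\chi_\ell$.

**Lemma 4.2.** *Suppose that equal entries of $\bar\theta$ occupy consecutive positions. Then $U\otimes S$ has an $S$-basis in which all elements of $\mathcal B$ have entries in $R\subset S$.*

*Proof.* The stabiliser $\Gamma\subset S_L$ of $\bar\theta$ is generated by the $s_\ell$ with $\bar\theta_\ell=\bar\theta_{\ell+1}$. For these $\ell$, define on $U\otimes S$

$$(\sigma_\ell v)(\theta)=\frac{r_\ell(s_\ell\theta)}{1+\theta_{\ell+1}-\theta_\ell}\;v(s_\ell\theta).$$

The denominator is a unit of $S$. We have $\sigma_\ell^2=1$, and the braid relations are the Yang–Baxter equation. So the $\sigma_\ell$ define a semilinear action of $\Gamma$. It commutes with $\mathcal B$ by (2.1), and $(\sigma_\ell v)(\bar\theta)=v(\bar\theta)$.

Average a basis of $U$ over $\Gamma$. The resulting vectors are invariant and reduce to the original basis at $\bar\theta$. They therefore form an $S$-basis, in which every element of $\mathcal B$ has entries in $S^\Gamma$.

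It remains to see that $S^\Gamma=R$. Write $Q_\theta$ as a product of monic factors, one for each block of equal entries of $\bar\theta$. The coefficients of these factors are formal coordinates for $S^\Gamma$. The map from them to $\chi$ has Jacobian equal, up to sign, to the product of the pairwise resultants of the factors. This is non-zero at $\bar\theta$, so the $t_\ell$ are also formal coordinates. ∎

### 4.3 Specialisation of the isomorphism

We use the following standard consequence of the Auslander–Buchsbaum formula [13, §19].

> **(AB)** Let $N\neq0$ be a finitely generated module over a ring of formal power series in $L$ variables over $\mathbb C$. If the maximal ideal contains an $N$-regular sequence of length $L$, then $N$ is free.

**Proposition 4.3.** *Suppose that equal entries of $\bar\theta$ occupy consecutive positions. Then $U$ and $U^*$ are both isomorphic to $\mathcal W(\bar\chi)$ as $\mathbb C[c]$-modules.*

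*Proof.* By Lemma 4.2, the $\hat c_\ell$ act on $N=R^d$. We have $N/\langle t\rangle N=U$, and $t_\ell$ acts as $\mathrm{SW}_\ell-\bar\chi_\ell$.

Decompose each finite-dimensional space $N/\langle t\rangle^kN$ into generalised eigenspaces of $\hat c$. The joint eigenvalues are those on $U$, because the successive quotients are sums of copies of $U$. Passing to the limit in $k$ gives

$$N=\bigoplus_{\bar c}N_{\bar c},$$

where $N_{\bar c}\neq0$ is a module over $\mathcal O_{\bar c}=\mathbb C[[c-\bar c]]$. By part 2 of the theorem, $\bar c$ runs over all solutions of the Wronskian Bethe equations.

As a direct summand of $N$, the module $N_{\bar c}$ is free of finite rank over the local ring $R$. It is therefore finitely generated over $\mathcal O_{\bar c}$, and the $L$ elements $\mathrm{SW}_\ell-\bar\chi_\ell$ form a regular sequence on it. By (AB),

$$N_{\bar c}\simeq\mathcal O_{\bar c}^{\oplus e}\qquad\text{for some }e\ge1.$$

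If $e\ge2$, every $\hat f$ has two identical diagonal blocks as a matrix over $R$. Its discriminant then vanishes, contrary to Lemma 4.1. Hence $e=1$, and setting $t=0$ gives

$$U\simeq\bigoplus_{\bar c}\mathcal O_{\bar c}/\langle\mathrm{SW}_\ell-\bar\chi_\ell\rangle=\mathcal W(\bar\chi).$$

The last equality is the decomposition of a finite-dimensional commutative algebra into local factors. The same argument applies to the transposed matrices and gives the claim for $U^*$. ∎

**Proof of part 3.** Given $\bar\chi$, list the roots of $u^L+\sum_\ell(-1)^\ell\bar\chi_\ell u^{L-\ell}$ with equal roots next to each other, and apply Proposition 4.3. ∎

**Proof of part 4.** Order the distinct values in $\bar\theta$ by their first occurrence. Sort $\bar\theta$ in this order by exchanging adjacent entries that are out of order.

If values $a$ and $b$ are ever exchanged, the original sequence contains the pattern $a,b,a$ or $b,a,b$. Admissibility then gives $a-b\neq\pm1$. By (2.1), each exchange conjugates the matrices $\hat c_\ell$ by an invertible matrix. So the conclusion of Proposition 4.3 holds at $\bar\theta$.

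The regular representation is faithful, which gives $\mathcal W(\bar\chi)\simeq\mathcal B(\bar\theta)$. Its commutant is the algebra itself, which gives maximality. Finally, the joint eigenspace of $\bar c$ in $U$ is dual to $U^*/\langle c-\bar c\rangle U^*\simeq\mathbb C$. ∎

## 5 Summary and applications

For admissible $\bar\theta$, each solution corresponds to exactly one joint eigenvector up to scale. Its multiplicity is the dimension of the generalised eigenspace. In particular, the spectrum is simple whenever $\mathcal B(\bar\theta)$ is diagonalisable. This covers the homogeneous chain and all chains with distinct inhomogeneities, in any order.

Freeness of $\mathcal W$ over $\mathbb C[\chi]$, an intermediate step in [6], is now a consequence. The module is finite by (3.1) and has constant fibre dimension by part 3. It is therefore projective, and so free by the Quillen–Suslin theorem. The asymptotic formulae for Bethe roots in [6, §6] are a separate result and are not treated here.

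Part 4 does need some hypothesis on $\bar\theta$.

**Example.** Take $\mathfrak{gl}_2$ with $G=1$, $\Lambda=(3,1)$ and $\bar\theta=(1,0,1,0)$. Let $\mathsf s$ be the singlet on two sites. On $\mathbb C^2\otimes\mathsf s$ we have $P_{02}P_{01}=-P_{01}$ and $P_{01}+P_{02}=1$, so

$$(u+P_{02})(u-1+P_{01})=u^2-1 .$$

Hence $\mathsf s\otimes|{\uparrow\uparrow}\rangle$ and $|{\uparrow\uparrow}\rangle\otimes\mathsf s$ are eigenvectors of $T_{(1)}(u)$ with the same eigenvalue $2u^2(u^2-1)$. For $\mathfrak{gl}_2$ this transfer matrix generates $\mathcal B(\bar\theta)$, so a joint eigenspace has dimension at least two.

## A Q-operators generate the Bethe algebra

We prove Proposition 2.1. The Q-operators are obtained as Laurent coefficients of a generating operator, following [10] and the master T-operator approach of [14, 15]. Allowing non-leading coefficients covers $G=1$ directly, without a limit in the twist.

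### A.1 The generating operator

Let $g$ be a variable element of $GL(m|n)$. The co-derivative $D_\ell$ of [16] is the derivation with $D_\ell\pi_\mu(g)=P_{\mu\ell}\pi_\mu(g)$. With $\mathcal D=(u-\theta_1+D_1)\cdots(u-\theta_L+D_L)$, we have $T_\mu(u)=\mathcal D\operatorname{str}\pi_\mu(g)|_{g=G}$.

For $\omega(x)$ holomorphic and non-zero near the eigenvalues of $G$, define on $U$

$$\tau(u;\omega)=\frac{\mathcal D\operatorname{Ber}\omega(g)|_{g=G}}{\operatorname{Ber}\omega(G)}.$$

For $\omega=\prod_\alpha(x-z_\alpha)^{\pm1}$, this is a rational function of the $z_\alpha$. By the Cauchy identity, its Taylor coefficients at $z_\alpha=\infty$ are linear combinations of the $T_\mu(u)$. So every linear functional vanishing on $\mathcal B[u]$ annihilates $\tau$ identically. All values and Laurent coefficients of $\tau$ therefore lie in $\mathcal B[u]$, and in particular they commute.

For such $\omega$, write $\omega_z=\omega/(x-z)$ and $\omega_{zw}=\omega_z/(x-w)$. The master identity [10, §3] reads

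$$(z-w)\,\tau(u+1;\omega_{zw})\,\tau(u;\omega)=z\,\tau(u;\omega_z)\,\tau(u+1;\omega_w)-w\,\tau(u+1;\omega_z)\,\tau(u;\omega_w).\tag{A.1}$$

It holds for all $m,n$ and $G$. Indeed, the rules $D_\ell g_k=P_{k\ell}g_k$ and $D_\ell\log\operatorname{Ber}\omega(g)=(x\omega'/\omega)(g_\ell)$ bring each side to the form $\sum_\sigma P_\sigma h_\sigma(G_1,\dots,G_L)$. The rational functions $h_\sigma$ do not depend on $m,n$ and are regular at coinciding arguments. Their equality can thus be tested on $\mathfrak{gl}_L$ with generic twist.

At each eigenvalue $\xi$ of $G$, write

$$\log\omega(\xi(1+\epsilon))=\text{const}+\sum_{k\ge1}p_{\xi,k}\,\epsilon^k/k .$$

Set $\deg p_{\xi,k}=k$ and $\deg u=1$. Attach a diagram to each eigenvalue: $\Lambda(1)=\Lambda$ in the twist-less case, and $\Lambda(x_a)=(\lambda_a)$, $\Lambda(y_i)=(1^{\nu_i})$ in the twisted case. Schur functions $s_\mu$ are written in terms of power sums.

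**Lemma A.1.** *The operator $\tau$ is a polynomial of degree $L$ in $u$ and the $p_{\xi,k}$. Its part of degree $L$ is a non-zero multiple of the identity times $\prod_\xi s_{\Lambda(\xi)}(p_{\xi,1}+u,\,p_{\xi,2},\dots)$.*

*Proof.* Write $g=(1+X)G$, and let $X_\xi$ be the diagonal block of $X$ on the $\xi$-eigenspace. Let $\epsilon_\xi(x)$ equal $x/\xi-1$ near $\xi$ and $0$ near the other eigenvalues. Then $\epsilon_\xi(g)=X_\xi+O(X^2)$, and

$$\operatorname{Ber}\omega(g)/\operatorname{Ber}\omega(G)=\exp\sum_{\xi,k}p_{\xi,k}\operatorname{str}\epsilon_\xi(g)^k/k .$$

The coefficient of a monomial of degree $j$ in the $p$'s vanishes to order $j$ at $X=0$. The operator $\mathcal D$ has order $L$, with principal part $\partial_1\cdots\partial_L$, where $\partial_\ell X=P_{0\ell}$.

Now $\partial_1\cdots\partial_k\operatorname{str}X^k/k$ is the sum of all $k$-cycles. So at $u=0$ the degree is at most $L$, and the part of degree $L$ acts on a standard basis vector as

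$$\sum_\sigma P_\sigma\prod_{\text{cycles of }\sigma}p_{\xi,\,\text{length}} .$$

Here $\sigma$ runs over the permutations whose cycles each consist of sites with one twist eigenvalue $\xi$. Frobenius' character formula gives the stated Schur functions.

Finally, $\tau(u;\omega)=\tau(0;x^u\omega)$, and the factor $x^u$ adds $(-1)^{k-1}u$ to $p_{\xi,k}$. Only $k=1$ affects the top degree. ∎

### A.2 Laurent coefficients and QQ-relations

Let $\mathcal I=\{1,\dots,m',\hat1,\dots,\hat n'\}$, and adjoin an extra index $0$. Put $\eta_0=\eta_a=1$ and $\eta_{\hat\imath}=-1$. For $K\subset\mathcal I\cup\{0\}$, with all indices running over $K$, define

$$F_K=(\operatorname{Ber}G)^u\prod_{\alpha<\beta}(z_\alpha-z_\beta)^{\eta_\alpha\eta_\beta}\prod_\alpha z_\alpha^{-\eta_\alpha v}\;\tau\Big(v;\prod_\alpha(x-z_\alpha)^{-\eta_\alpha}\Big),\qquad v=u+\tfrac12\sum_\alpha\eta_\alpha .$$

For $\alpha,\beta\notin K$, apply (A.1) with $z=z_\alpha$ and $w=z_\beta$. Take $\omega$ to be the product over $K$, multiplied by $x-z_\gamma$ for each $\gamma\in\{\alpha,\beta\}$ with $\eta_\gamma=-1$. This gives the QQ-relations

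$$\begin{aligned}F_{K\alpha\beta}F_K&=\pm W(F_{K\alpha},F_{K\beta})&&\text{if }\eta_\alpha=\eta_\beta,\\ F_{K\alpha}F_{K\beta}&=\pm W(F_{K\alpha\beta},F_K)&&\text{if }\eta_\alpha\neq\eta_\beta.\end{aligned}\tag{A.2}$$

For $\alpha\in\mathcal I$, let $\xi_\alpha$ be the corresponding twist eigenvalue, and write $z_\alpha=\xi_\alpha(1+\epsilon_\alpha)$. To *extract* $\alpha$ means to take the coefficient of $\epsilon_\alpha^{-k_\alpha}$ at $\epsilon_\alpha=0$, with the other variables generic. The exponents are

$$k_a=\lambda_a,\quad k_{\hat\imath}=\nu_i\quad\text{(twisted)},\qquad k_a=\Lambda_a-a+1,\quad k_{\hat\imath}=\Lambda'_i-i+1\quad\text{(twist-less)}.$$

We extract the indices one at a time, in a fixed order.

**Lemma A.2.** *Extracting a subset $E\subset K\cap\mathcal I$ from $F_K$ gives an exponential in $u$ times a polynomial whose leading coefficient is a non-zero scalar. The degree is $0$ for $E=\mathcal I$. For $E=\mathcal I\setminus\{\alpha\}$, it is the degree prescribed for $Q_\alpha$ in Section 2.2.*

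*Proof.* Set $\deg\epsilon_\alpha=-1$ for $\alpha\in E$. The factor $(x-z_\alpha)^{-\eta_\alpha}$ contributes $\eta_\alpha\epsilon_\alpha^{-k}$ to $p_{\xi_\alpha,k}$. All other contributions to the $p$'s have degree at most $0$. The top part of $(1+\epsilon_\alpha)^{-\eta_\alpha v}$ is $e^{-\eta_\alpha u\epsilon_\alpha}$.

By Lemma A.1, the top part of $F_K$ is an exponential times a non-zero scalar times the product over $\xi$ of

$$\prod_{\alpha<\beta}(\epsilon_\alpha-\epsilon_\beta)^{\eta_\alpha\eta_\beta}\prod_\alpha e^{-\eta_\alpha u\epsilon_\alpha}\;s_{\Lambda(\xi)}\Big(p_k=u\delta_{k1}+\sum_\alpha\eta_\alpha\epsilon_\alpha^{-k}\Big).\tag{A.3}$$

In (A.3) the indices run over those $\alpha\in E$ with $\xi_\alpha=\xi$.

Recall the boson–fermion correspondence [17]. Encode a diagram $\mu$ and an integer charge $q$ by the set $M=\{\mu_j-j+1+q:j\ge1\}$, and write $s_M=s_\mu$. The vertex operators

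$$\psi_\eta(\epsilon)=\epsilon^{-\eta q}\exp\Big(-\eta\sum_kp_k\epsilon^k/k\Big)\exp\Big(\eta\sum_k\epsilon^{-k}\partial_{p_k}\Big)$$

change the charge from $q$ to $q-\eta$ and act by

$$\psi_+(\epsilon)s_M=\sum_{k\in M}\pm\epsilon^{-k}s_{M\setminus k},\qquad\psi_-(\epsilon)s_M=\sum_{k\notin M}\pm\epsilon^{k-1}s_{M\cup k}.$$

Up to sign, (A.3) is $\prod_\alpha\psi_{\eta_\alpha}(\epsilon_\alpha)$ applied to $s_{\Lambda(\xi)}$ of charge $0$ and evaluated at $p_k=u\delta_{k1}$. So extracting $a$ removes the element $k_a$ from $M$, and extracting $\hat\imath$ fills the hole $1-k_{\hat\imath}$. The result is $\pm s_\mu(u,0,0,\dots)$ for some diagram $\mu$, which is a non-zero multiple of $u^{|\mu|}$.

In the twisted case, each extraction empties its diagram. In the twist-less case, extracting all of $\mathcal I$ leaves $M=\{k\le n'-m'\}$, because $(m',n')$ lies on the boundary of $\Lambda$. This is the empty diagram. Omitting one extraction leaves a single row or column whose length is given by (2.3). ∎

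**Lemma A.3.** *The relations (A.2) survive each extraction.*

*Proof.* Let $\gamma$ be the next index to be extracted. Use the bosonisation trick of [18]: put $B_\Sigma=F_K$, where $\Sigma$ is the symmetric difference of $K$ and $\{\alpha:\eta_\alpha\neq\eta_\gamma\}$. Both relations in (A.2) become

$$B_{\Sigma\alpha\beta}B_\Sigma=\pm W(B_{\Sigma\alpha},B_{\Sigma\beta}).$$

By Lemma A.2, all $B_\Sigma$ are invertible as matrices of meromorphic functions. By the Desnanot–Jacobi identity, the relations are then equivalent to

$$B_\Sigma\prod_{j=1}^{k-1}B_\emptyset^{[k-2j]}=\pm\det\big(B_\alpha^{[k+1-2j]}\big)_{\alpha\in\Sigma,\ 1\le j\le k},\qquad k=|\Sigma|\ge1 .$$

If $\gamma\notin\Sigma$, this formula does not involve $z_\gamma$. If $\gamma\in\Sigma$, then $z_\gamma$ enters only through $B_\Sigma$ on the left and one row on the right. The formula is linear in these, so it survives the extraction. ∎

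### A.3 Proof of Proposition 2.1

For $J\subset\mathcal I$, put $K=\mathcal I\setminus J$. Let $Q_J$ and $\Psi_J$ be the results of extracting $K$ from $F_K$ and from $F_{K\cup\{0\}}$. Their polynomial parts have coefficients in $\mathcal B$. The $Q_J$ satisfy (A.2), since those relations are invariant under taking complements.

By Lemma A.2, we can rescale by constants so that $Q_\emptyset=1$, the $Q_a$ and $Q_{\hat\imath}$ are monic of the prescribed degrees, and (2.2) holds. By definition, $Q_{\mathcal I}\propto(\operatorname{Ber}G)^uQ_\theta$.

*The Wronskian Bethe equations hold.* We claim that $Q_{A|I}\propto\Delta_{A|I}$. This is the determinant solution of the QQ-relations [19], and we recall the argument. By symmetry, assume $k=|A|-|I|\ge0$. By (2.2), the shift $[k]$ in (2.4) may be replaced by any of $[k-2],\dots,[-k]$. The determinants then satisfy the first relation of (A.2) in three cases:

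* For $|I|\ge2$, with two indices of $I$, it is the three-term Plücker relation.
* For $k\ge2$, with two indices of $A$, it is the Desnanot–Jacobi identity.
* For $(|A|,|I|)=(2,1)$, it reads $\Delta_{ab|i}Q_{\hat\imath}=\pm W(Q_{a|i},Q_{b|i})$ and follows from (2.2).

The remaining determinants are $1$, $Q_a$ and $Q_{a|i}$, so the claim follows by induction. In each Wronskian used, the two entries differ in exponential or in degree. Hence, also for indeterminate $c$, the degree and leading coefficient of $\Delta_{A|I}$ do not depend on $c$. This justifies (2.5).

In the twist-less case, bring the $Q_a$ and $Q_{\hat\imath}$ to echelon form by unitriangular transformations over $\mathcal B$, and transform the $Q_{a|i}$ accordingly. This does not change $\Delta_{A|I}$ when $A$ and $I$ are final segments of their index sets. In both cases, let $\hat c_\ell\in\mathcal B$ be the resulting values of the unknowns. Then $Q_{\mathcal I}\propto\Delta(\hat c)$ says that $\mathrm{SW}_\ell(\hat c)=\chi_\ell$.

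*The $\hat c_\ell$ generate $\mathcal B$.* Go from $\emptyset$ to $\mathcal I$ through sets $J$ made of final segments, adding one index $\alpha$ at a time. Each $Q_J$ along the way has coefficients in $\mathbb C[\hat c]$. The relations (A.2) for the pair $0,\alpha$ give

$$W(\Psi_{J\alpha},Q_J)\propto\Psi_JQ_{J\alpha}\quad(\eta_\alpha=1),\qquad\Psi_{J\alpha}Q_J\propto W(\Psi_J,Q_{J\alpha})\quad(\eta_\alpha=-1).$$

The exponentials of $\Psi_{J\alpha}$ and $Q_J$ differ for generic $z_0$. So either relation is a triangular system for the coefficients of $\Psi_{J\alpha}$, with non-zero numbers on the diagonal. By Lemma A.2, $\Psi_\emptyset$ is a scalar function. By induction, $\Psi_{\mathcal I}$ has coefficients in $\mathbb C[\hat c]$, and hence so does $\tau(u;1/(x-z_0))$.

Expanding at $z_0=\infty$ gives the same for all one-row transfer matrices $T_{(s)}$, $s\ge0$. For a diagram $\mu$ with $h$ rows, the Cherednik–Bazhanov–Reshetikhin formula [16] states

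$$T_\mu(u)\prod_{k=1}^{h-1}Q_\theta(u-k)=\det_{1\le i,j\le h}T_{(\mu_j+i-j)}(u-i+1).$$

Since $Q_\theta$ is monic with coefficients in $\mathbb C[\hat c]$, every $T_\mu$ has coefficients in $\mathbb C[\hat c]$. ∎

## References

1. H. Bethe, *Zur Theorie der Metalle*, Z. Phys. 71 (1931) 205.
2. E. Mukhin, V. Tarasov, A. Varchenko, *Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum*, arXiv:0706.0688.
3. E. Mukhin, V. Tarasov, A. Varchenko, *Spaces of quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$*, arXiv:1303.1578.
4. K. Lu, E. Mukhin, *On the supersymmetric XXX spin chains associated to $\mathfrak{gl}_{1|1}$*, arXiv:1910.13360.
5. S. N. Karp, K. Purbhoo, *Universal Plücker coordinates for the Wronski map and positivity in real Schubert calculus*, arXiv:2309.04645.
6. D. Chernyak, S. Leurent, D. Volin, *Completeness of Wronskian Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains*, arXiv:2004.02865.
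7. F. Diamond, *The Taylor–Wiles construction and multiplicity one*, Invent. Math. 128 (1997) 379.
8. P. Etingof, V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002) 243.
9. E. Mukhin, V. Tarasov, A. Varchenko, *Bethe subalgebras of the group algebra of the symmetric group*, arXiv:1004.4248.
10. V. Kazakov, S. Leurent, Z. Tsuboi, *Baxter's Q-operators and operatorial Bäcklund flow for quantum (super)-spin chains*, Commun. Math. Phys. 311 (2012) 787, arXiv:1010.4022.
11. A. Berele, A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987) 118.
12. A. Okounkov, A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. 2 (1996) 581.
13. H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1989.
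14. A. Alexandrov, V. Kazakov, S. Leurent, Z. Tsuboi, A. Zabrodin, *Classical tau-function for quantum spin chains*, arXiv:1112.3310.
15. Z. Tsuboi, A. Zabrodin, A. Zotov, *Supersymmetric quantum spin chains and classical integrable systems*, JHEP 05 (2015) 086, arXiv:1412.2586.
16. V. Kazakov, P. Vieira, *From characters to quantum (super)spin chains via fusion*, JHEP 10 (2008) 050.
17. T. Miwa, M. Jimbo, E. Date, *Solitons: Differential Equations, Symmetries and Infinite Dimensional Algebras*, Cambridge University Press, 2000.
18. N. Gromov, V. Kazakov, S. Leurent, Z. Tsuboi, *Wronskian solution for AdS/CFT Y-system*, arXiv:1010.2720.
19. Z. Tsuboi, *Solutions of the T-system and Baxter equations for supersymmetric spin chains*, arXiv:0906.2039.
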